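# Geodesic stars from the four-point condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhatia, Gwynne and Harper proved that the geodesic 3-stars of the Liouville quantum gravity (LQG) metric, and of a general class of geodesic spaces, form a set of Hausdorff dimension at least two. We give a short proof under fewer hypotheses. It applies the winding number to a single geodesic quadrilateral whose vertices violate the four-point condition for trees. We also give short proofs of the other bounds in their main theorem on whole-plane LQG.

## 1. Results

Let $(X,D)$ be a geodesic metric space. We write $\rho_u=D(u,\cdot)$, and $[u,v]$ denotes any geodesic from $u$ to $v$. A point $z$ is a *$k$-star* if $k$ nontrivial geodesics start at $z$ and pairwise meet only at $z$. Let $T_k$ be the set of $k$-stars. The space is a *tree* if any two distinct points are joined by exactly one arc. For $u\ne v$, put
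$$E(u,v)=\{s\in\mathbb R:\ \rho_u-\rho_v\equiv s\text{ on a nontrivial segment of some geodesic started at }u\}.$$
We write $\mathcal H^2$ for two-dimensional Hausdorff measure with respect to $D$, and $|Y|$ for the outer Lebesgue measure of $Y\subset\mathbb R^2$.

### Previous work

In the Brownian sphere, $\dim T_3=2$. The upper bound is due to Miller and Qian [MQ] and the lower bound to Le Gall [LG]. Dauvergne [Da] conjectured the same value for $\gamma$-LQG for every $\gamma\in(0,2)$. Bhatia, Gwynne and Harper [BGH] proved the lower bound, deducing it from a deterministic theorem [BGH, Theorem 1.10]. To my knowledge, theirs is the only previous proof. We prove the following form of that theorem.

**Theorem 1.** *Let $(X,D)$ be a geodesic space with $H_1(X;\mathbb Z)=0$.*

*(i) Suppose $X$ is not a tree and has a dense subset $A$ such that $E(u,v)$ is Lebesgue-null for all distinct $u,v\in A$. Then $\mathcal H^2(T_3)>0$. In particular, $\dim T_3\ge2$.*

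*(ii) Suppose $X$ is separable, and some point of a geodesic $[a,c]$ lies on no geodesic from $a$ to $b$ and on no geodesic from $b$ to $c$. Let $S$ be the set of points at which neither $\rho_a-\rho_b$ nor $\rho_a-\rho_c$ is locally constant. Then $\mathcal H^2(S)>0$.*

**Corollary 2.** *Almost surely $\dim_D T_3\ge2$, both for the $\gamma$-LQG metric of a whole-plane Gaussian free field (GFF), $\gamma\in(0,2)$, and for Kendall's planar Poisson roads metric.*

### What is new

Theorem 1 contains both assertions of [BGH, Theorem 1.10]. For (i), that theorem also assumes that $X$ is boundedly compact, that $A$ is countable, and that geodesics between points of $A$ are unique. We need none of these assumptions.

The main contribution is the proof. The argument in [BGH, §3.3] has two propositions and seven lemmas. It shows that the level sets of one distance difference are connected, that a second difference is non-constant on many of them, and then integrates over levels. To find suitable base points, it builds finite geodesic trees by induction and passes to a local Gromov–Hausdorff limit.

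Here both steps follow from one strict inequality among four points. The inequality is exactly the boundary condition of the Poincaré–Miranda theorem, so it gives an explicit rectangle of attained values. It is also an open condition, so the base points can be moved into $A$. Section 2 is the complete proof of Theorem 1, and it uses no outside result beyond the winding number. Section 3 deduces Corollary 2.

Sections 4 and 5 are not needed for these results. They prove the remaining parts of [BGH, Theorem 1.2], on Euclidean dimensions, 2-stars and metric nets. There, one moment computation replaces two separate covering arguments and an appeal to a KPZ inequality. We do not treat the results of [BGH] on surfaces with boundary or on general non-constancy sets.

### Credit for ideas

From [BGH] we keep the plan of mapping $X$ to $\mathbb R^2$ by two distance differences and discarding the levels in $E(u,v)$. They credit Lingfu Zhang and earlier work on the directed landscape for this approach. The function $\varphi_a$ in Section 4, and the use of parallel segments and local scaling exponents in Section 5, also come from [BGH].

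Covering a rectangle by a degree argument with distance functions goes back to Besicovitch [Be]. Up to scale, our rectangle is the one in Dress's tight span of four points [Dr]. Wenger [We, Proposition 3.1] gives a related characterization of trees by planar images of loops. Lemmas 3 and 5 are classical (see [Mi] and [Ch]); we include their proofs.

## 2. Proof of Theorem 1

**Lemma 3 (Poincaré–Miranda).** *Let $H_1(X;\mathbb Z)=0$, let $p,q:X\to\mathbb R$ be continuous, and let $s,t\in\mathbb R$. Suppose a loop consists of four consecutive paths on which, respectively,*
$$p>s,\qquad q<t,\qquad p<s,\qquad q>t.$$
*Then $(p,q)$ takes the value $(s,t)$.*

*Proof.* Otherwise $g=(p-s)+i(q-t)$ maps $X$ into $\mathbb C\setminus\{0\}$. It sends the four paths into the right, lower, left and upper open half-planes in turn. So the image of the loop has winding number $-1$ about $0$. This is impossible, because the loop is null-homologous in $X$. ∎

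The inequality we use is
$$D(a,c)+D(b,x)>\max\{D(a,x)+D(b,c),\ D(c,x)+D(a,b)\}.\tag{1}$$
Put
$$p=\rho_b-\rho_a,\qquad q=\rho_b-\rho_c,\qquad F=(p,q).$$
Then (1) says precisely that $p(c)<p(x)$ and $q(a)<q(x)$.

**Lemma 4.** *Let $X$ be geodesic with $H_1(X;\mathbb Z)=0$. If (1) holds, then $F(X)$ contains the nonempty open rectangle*
$$R=(p(c),p(x))\times(q(a),q(x)).$$

*Proof.* Along a geodesic towards $u$, the function $\rho_u$ decreases at unit speed, and no $\rho_v$ decreases faster. Hence
$$p\ge p(x)\text{ on }[x,a],\qquad q\le q(a)\text{ on }[a,b],$$
$$p\le p(c)\text{ on }[b,c],\qquad q\ge q(x)\text{ on }[c,x].$$
For $(s,t)\in R$, apply Lemma 3 to the loop $x\to a\to b\to c\to x$. ∎

**Lemma 5.** *A geodesic space in which no four points satisfy (1) is a tree.*

*Proof.* Let $x$ be an interior point of a geodesic $[u,v]$. For $a,b\ne x$, write $a\sim b$ if $D(a,b)<D(a,x)+D(b,x)$. If $a\sim b\sim c$, the right side of (1) is less than $D(a,x)+D(b,x)+D(c,x)$. Since (1) fails, so is the left side, and thus $a\sim c$.

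So $\sim$ is an equivalence relation on $X\setminus\{x\}$. Its classes are open, and $u\not\sim v$. Hence every arc from $u$ to $v$ contains $x$. As $x$ was arbitrary, every such arc contains $[u,v]$, and therefore equals it. ∎

**Lemma 6.** *If $\rho_u(z)-\rho_v(z)\notin E(u,v)$, then any geodesics $[z,u]$ and $[z,v]$ meet only at $z$.*

*Proof.* Suppose they share a point $y\ne z$. The part of $[z,u]$ from $z$ to $y$ is then also an initial segment of a geodesic from $z$ to $v$. Both $\rho_u$ and $\rho_v$ decrease at unit speed along it. So their difference is constant there, and $\rho_u(z)-\rho_v(z)\in E(u,v)$. ∎

**Proof of Theorem 1(i).** By Lemma 5, some $a,b,c,x$ satisfy (1). The inequality is strict, so we may take $a,b,c\in A$. These three points are distinct, since otherwise $F(X)$ would lie in a line, contrary to Lemma 4.

Almost every $(s,t)\in R$ satisfies
$$s\notin E(b,a),\qquad t\notin E(b,c),\qquad t-s\notin E(a,c),\qquad (s,t)\notin F(\{a,b,c\}).$$
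For such $(s,t)$, Lemma 4 gives a point $z$ with $F(z)=(s,t)$. The geodesics $[z,a]$, $[z,b]$, $[z,c]$ are nontrivial, and by Lemma 6 they pairwise meet only at $z$. Thus $F(T_3)$ contains almost all of $R$. Since $F$ is Lipschitz, $\mathcal H^2(T_3)>0$. ∎

For part (ii) we use an elementary fact.

> **(M)** A real function on a separable metric space takes only countably many values at its (not necessarily strict) local maxima.

Indeed, each such value is the supremum of the function over some member of a countable base.

**Proof of Theorem 1(ii).** Let $x\in[a,c]$ be the given point. Since $D(a,c)=D(a,x)+D(x,c)$, inequality (1) reduces to
$$D(b,x)+D(x,c)>D(b,c),\qquad D(a,x)+D(x,b)>D(a,b).$$
This is the hypothesis on $x$, so $F(X)\supset R$. By (M), for almost every $(s,t)\in R$, neither $\rho_a-\rho_b=-p$ nor $\rho_a-\rho_c=q-p$ is locally constant at any point of $F^{-1}(s,t)$. Hence $|F(S)|>0$, and so $\mathcal H^2(S)>0$. ∎

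## 3. Proof of Corollary 2

Almost surely, both metrics are geodesic and induce the Euclidean topology on the plane. See [GM] and [DFGPS, Lemma 3.8] for LQG, and [Ke, BCK] for Poisson roads. So $H_1=0$ and the space is not a tree.

Take $A=\mathbb Q^2$. It suffices to find, for each $u\in A$, a countable set $C_u$ that meets every nontrivial segment of every geodesic from $u$. Then $E(u,v)\subset(\rho_u-\rho_v)(C_u)$ is countable, and Theorem 1(i) applies. As in [BGH], this step uses known results on confluence of geodesics.

*LQG.* For $0<r<D(u,w)$, the *filled ball* $\mathcal B_r^{w}(u)$ is the set of points from which every path to $w$ meets $\{\rho_u\le r\}$. We use the following theorem of Gwynne, Pfeffer and Sheffield [GPS, Propositions 3.6–3.7]; see also [Gw, §2.4].

> Fix $u\neq w$ and $0<t<r$. Almost surely on the event $\{r<D(u,w)\}$, there is a finite set that contains $P(t)$ for every unit-speed geodesic $P$ from $u$ to a point outside $\mathcal B_r^{w}(u)$.

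Let $C_u$ be the union of these finite sets over rational $w,t,r$. Let $P:[0,L]\to\mathbb C$ be a geodesic from $u$, and let $t\in(0,L)$ be rational. Choose a rational $r\in(t,L)$ and $w\in\mathbb Q^2$ with $D(w,P(L))<L-r$. A geodesic from $P(L)$ to $w$ avoids $\{\rho_u\le r\}$, so $P(t)\in C_u$.

*Poisson roads.* By [BCK, Lemma 1], almost surely every segment of a geodesic that avoids the endpoints of that geodesic is a segment of the unique geodesic between two points of $\mathbb Q^2$. Let $C_u$ consist of the points visited at rational times by these countably many geodesics. ∎

## 4. Metric nets

In this section $D$ is any geodesic metric on $\mathbb C$ that induces the Euclidean topology and has compact closed balls. The LQG metric almost surely has these properties [DFGPS, Lemma 3.8].

Fix a target $z\in\mathbb C\cup\{\infty\}$. A path to $\infty$ means a path tending to infinity, and we set $D(a,\infty)=\infty$. For $a\in\mathbb C\setminus\{z\}$, the *metric net* is
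$$\mathcal N^z(a)=\bigcup_{0<r<D(a,z)}\partial\mathcal B^z_r(a).$$
Define
$$\varphi_a(x)=\sup\{D(a,\eta):\ \eta\text{ is a path from }x\text{ to }z\},$$
so that $\mathcal B_r^z(a)=\{\varphi_a\le r\}$. We have $\varphi_a\le\min\{\rho_a,D(a,z)\}$, and $\varphi_a>0$ except at $a$. We need three more properties.

* **(N1)** The function $\varphi_a$ is 1-Lipschitz and does not increase along geodesics towards $a$. Both facts follow by prepending a geodesic $[x,y]$ to a path from $y$ to $z$.
* **(N2)** For $0<r<D(a,z)$, the sets $\{\varphi_a<r\}$ and $\{\varphi_a>r\}$ are path-connected. For the first, use (N1). The second is the component of $\{\rho_a>r\}$ containing $z$, or the unbounded component if $z=\infty$.
* **(N3)** For all but countably many $r\in(0,D(a,z))$, we have $\{\varphi_a=r\}\subset\mathcal N^z(a)$. Indeed, a point of $\{\varphi_a=r\}$ outside $\partial\{\varphi_a\le r\}$ is a local maximum, so (M) applies.

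**Proposition 7.** *Suppose $a\ne b$ and $z$ lies on no geodesic from $a$ to $b$. Then the image of $\mathcal N^z(a)\cap\mathcal N^z(b)$ under $(\varphi_a,\varphi_b)$ contains almost all of a nonempty open rectangle.*

By (N1), this also gives [BGH, Theorem 1.8], which states that the intersection has $D$-dimension at least two.

*Proof.* We first show that
$$\varphi_a(b)+\varphi_b(a)>D(a,b).\tag{2}$$
Suppose not. Put $r=\varphi_a(b)>0$ and $r'=D(a,b)-r\ge\varphi_b(a)>0$, and let $K=\{\rho_a\le r\}$ and $K'=\{\rho_b\le r'\}$. Every point of $K\cap K'$ has $\rho_a=r$ and $\rho_b=r'$, and lies on a geodesic from $a$ to $b$.

A path from $z$ can first meet $K\cup K'$ only at a point of $K\cap K'$. Indeed, if it first met $K\setminus K'$, we could continue it along a geodesic to $a$ while avoiding $K'$, which would give $\varphi_b(a)>r'$. The other case is symmetric. In particular $z\notin K\cup K'$, because $z\notin K\cap K'$.

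Take three distinct Euclidean rays from $z$ that hit $K$, or three parallel lines if $z=\infty$. Stop them when they first meet $K\cup K'$, at distinct points $e_1,e_2,e_3\in K\cap K'$. They form a tripod with leaves $e_1,e_2,e_3$. The union of three geodesics $[e_i,a]$ contains a second tripod with these leaves, lying otherwise in $\{\rho_a<r\}$. Likewise there is a third, lying otherwise in $\{\rho_b<r'\}$. The three tripods meet only at their leaves, so they embed $K_{3,3}$ in the sphere. This contradiction proves (2).

By (2), some $y\in[a,b]$ has $\rho_a(y)<\varphi_a(b)$ and $\rho_b(y)<\varphi_b(a)$. Let
$$(s,t)\in(\rho_a(y),\varphi_a(b))\times(\rho_b(y),\varphi_b(a)).$$
At the points $z,b,y,a$, the pair $(\varphi_a-s,\varphi_b-t)$ has signs $(+,+)$, $(+,-)$, $(-,-)$, $(-,+)$. (If $z=\infty$, use a sufficiently distant point in its place.) By (N2), we can join these points by a loop as in Lemma 3. So $(\varphi_a,\varphi_b)$ attains $(s,t)$, and (N3) finishes the proof. ∎

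## 5. The remaining bounds for LQG

Let $D$ be the $\gamma$-LQG metric of a whole-plane GFF $h$, and let $d_\gamma>2$ be its dimension. Put $\xi=\gamma/d_\gamma<1$ and $Q=2/\gamma+\gamma/2>2$. For $k\in\{1,2\}$, set
$$\mu_k=\xi Q-k\xi^2,\qquad \sigma_k=\sqrt{k^2\xi^2+2k(1-\xi Q)},$$
$$\alpha_k=\mu_k-\xi\sigma_k,\qquad\beta_k=\mu_k+\xi\sigma_k.$$
The square roots are real because $1-\xi Q\ge-\xi^2/2$, which follows from the bounds on $d_\gamma$ in [GP, Corollary 2.5]. Also $\alpha_k>0$, because $\mu_k>0$ and $\alpha_k\beta_k=\xi^2(Q^2-2k)>0$. In the notation of [BGH, Definition 1.1], substitution gives
$$2\alpha_2=\Delta_{\rm KPZ}(\gamma,2),\qquad\alpha_1=\Delta_{\rm Euc}(\gamma,1),\qquad \frac1{\beta_1}=\frac{4d_\gamma^2\,\alpha_1}{16+\gamma^4}=\Delta_{\rm LQG}(\gamma,1).$$
The subscript $\mathrm E$ below refers to the Euclidean metric.

**Theorem 8** ([BGH, Theorem 1.2]). *Almost surely, the following hold simultaneously for all $a,b\in\mathbb C$ and $z\in\mathbb C\cup\{\infty\}$.*

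*(a) Let $S=T_3$, or let $S=\mathcal N^z(a)\cap\mathcal N^z(b)$ with $a\neq b$ and $z$ on no geodesic from $a$ to $b$. Then $\dim_DS\ge2$ and $\dim_{\rm E}S\ge2\alpha_2$.*

*(b) Let $S=T_2$, or let $S=\mathcal N^z(a)$ with $z\ne a$. Then $\dim_DS\ge1+1/\beta_1$ and $\dim_{\rm E}S\ge1+\alpha_1$.*

Call $S\subset\mathbb C$ *$k$-large* if there are a map $F:\mathbb C\to\mathbb R^2$ and a constant $C$ such that $|F(S)|>0$ and
$$|F(U)|\le C\,(\operatorname{diam}_DU)^k(\operatorname{diam}_{\rm E}U)^{2-k}\quad\text{for all bounded }U.\tag{3}$$
The sets in (a) are 2-large, by Sections 2–4.

The sets in (b) are 1-large. In each case there are a $D$-Lipschitz function $f$ and points $u,v$ with $f(u)<f(v)$ such that $f^{-1}(s)\subset S$ for almost every $s\in(f(u),f(v))$:

* For $T_2$, take $u=0$, $v=1$ and $f=\rho_0-\rho_1$, and use Lemma 6 and Section 3.
* For $\mathcal N^z(a)$, take $u=a$, any $v\neq a$ and $f=\varphi_a$, and use (N3).

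Fix a nontrivial compact interval $J\subset(f(u),f(v))$. On every sufficiently small translate of the Euclidean segment from $u$ to $v$, the function $f$ takes every value in $J$. Let $\ell$ be the linear coordinate perpendicular to this segment. Then $F=(f,\ell)$ satisfies (3) with $k=1$, and $F(S)$ contains almost all of a rectangle.

Theorem 8 therefore follows from the next proposition.

**Proposition 9.** *Let $k\in\{1,2\}$. Almost surely, every $k$-large set $S$ satisfies*
$$\dim_{\rm E}S\ge2-k+k\alpha_k,\qquad\dim_DS\ge k+(2-k)/\beta_k.$$

*Proof.* For $r=2^{-n}$, $n\ge1$, and $w\in\frac r8\mathbb Z^2$, let $B$ be the closed Euclidean disc of radius $r/2$ about $w$. Let $M_B$ be the diameter of $B$ for the internal $D$-metric of the open disc of radius $r$ about $w$. Let $m_B$ be the $D$-distance between the circles of radii $r/4$ and $r/2$ about $w$.

We use two standard facts. Here $h_r(w)$ is the circle average of $h$, which is continuous in $w$.

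* The locality, Weyl scaling and coordinate change axioms [GM], together with the radial decomposition of the GFF [BP], give
$$(M_B,m_B)=r^{\xi Q}e^{\xi h_r(w)}(M,m).$$
The law of $(M,m)$ does not depend on $B$, and $(M,m)$ is independent of $h_r(w)-h_1(w)\sim N(0,\log(1/r))$.
* We have $\mathbb E M^\theta<\infty$ for $\theta<4d_\gamma/\gamma^2$, and $\mathbb E m^\theta<\infty$ for all real $\theta$ [DFGPS, Theorems 1.8 and 1.9].

*Step 1: a moment computation.* Fix $\tau>\sigma_k/\xi$ close enough to $\sigma_k/\xi$ that $\alpha:=\mu_k-\xi^2\tau$ is positive, and put $\beta:=\mu_k+\xi^2\tau$. Positivity of $\alpha$ gives $k+\tau<Q/\xi<4d_\gamma/\gamma^2$. So $\mathbb EM^{k+\tau}$ is finite, and by Hölder's inequality so is $\mathbb E[M^km^{-\tau}]$. Define
$$W_B=r^{2-k}M_B^k\Big[\big(M_B/r^\alpha\big)^\tau+\big(r^\beta/m_B\big)^\tau\Big].$$

We claim that almost surely $\sum W_B<\infty$, where the sum is over all discs with centres in a given bounded set. Since $h_1$ is locally bounded, it suffices to prove this after multiplying $M_B$ and $m_B$ by $e^{-\xi h_1(w)}$. The expectations of the two terms of $W_B$ are then constant multiples of
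$$r^{2-k-\alpha\tau+\zeta(k+\tau)}\quad\text{and}\quad r^{2-k+\beta\tau+\zeta(k-\tau)},\qquad\text{where }\zeta(\theta)=\xi Q\theta-\tfrac12\xi^2\theta^2.$$
Since $\zeta(k\pm\tau)=k-\frac12\sigma_k^2\pm\mu_k\tau-\frac12\xi^2\tau^2$, both exponents equal
$$2+\tfrac12(\xi^2\tau^2-\sigma_k^2)>2.$$
There are $O(r^{-2})$ discs at scale $r$, which proves the claim. The rest of the argument is deterministic.

*Step 2: discarding bad discs.* Let $S$ be $k$-large, with map $F$. Call $B$ *bad* if $M_B>r^\alpha$ or $m_B<r^\beta$. By (3), a bad disc satisfies $|F(B)|\le CW_B$. So by Step 1, the set of points lying in infinitely many bad discs has null image under $F$. Hence there is $r_0>0$ such that the set $G$ of points of $S$ lying in no bad disc of scale $r\le r_0$ satisfies $|F(G)|>0$.

Let $x\in G$ and let $r\le r_0$ be dyadic. Using a disc of scale $r$ centred within $r/8$ of $x$, we get
$$|x-y|\le r/4\ \Rightarrow\ D(x,y)\le r^\alpha,\qquad |x-y|\ge r\ \Rightarrow\ D(x,y)\ge r^\beta.$$
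So every $U\subset G$ of sufficiently small diameter, in either metric, satisfies
$$c\,(\operatorname{diam}_{\rm E}U)^\beta\le\operatorname{diam}_DU\le C'(\operatorname{diam}_{\rm E}U)^\alpha$$
for constants $c,C'>0$. By (3),
$$|F(U)|\le C''(\operatorname{diam}_{\rm E}U)^{2-k+k\alpha}\qquad\text{and}\qquad|F(U)|\le C''(\operatorname{diam}_DU)^{k+(2-k)/\beta}.$$
Sum over any fine cover of $G$ by subsets of $G$. Since $|F(G)|>0$, we obtain $\dim_{\rm E}S\ge2-k+k\alpha$ and $\dim_DS\ge k+(2-k)/\beta$. Finally, let $\tau\downarrow\sigma_k/\xi$ along a sequence. ∎
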